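\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\oB}{\mathring{B}}

\begin{document}

\title{A real L\^e-Greuel formula for arbitrary definable germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,0)$ be a closed germ definable in an o-minimal structure, and let $f:(X,0)\to(\R^k,0)$ and $g:(X,0)\to(\R,0)$ be continuous and definable. We compute the total index of $g$ on the real Milnor fibres of $f$, with no hypothesis on the singularities. The result is the average of Dutertre's L\^e-Greuel formula over a space of arcs, for a uniquely determined integer-valued measure, and it refines to Morse inequalities. Of the two conditions in Dutertre's theorem, one can be deleted, and the other cannot be deleted without averaging. As an application, we get Gauss-Bonnet and Chern-Lashof type results for the Milnor fibres of any continuous definable map.
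\end{abstract}

\maketitle

\section{Introduction}
Suppose that the holomorphic germs $f$ and $(f,g)$ define isolated complete intersection singularities, $g$ being a function. By the L\^e-Greuel formula \cite{Greuel,Le}, the number of critical points of $g$ on the Milnor fibre $M_f$, with multiplicities, equals $\chi(M_f)-\chi(M_{f,g})$ up to sign. Extensions to singular complex spaces can be found in \cite{DG,Zach}.

A real stratified analogue was found by Dutertre \cite{D2}. Let $(X,0)\subset(\R^n,0)$ be a closed subanalytic germ and let $f,g:(X,0)\to(\R,0)$ be restrictions of $C^2$ subanalytic functions. Choose a Thom stratification of $X$ adapted to $X^f=f^{-1}(0)$ and assume:
\begin{itemize}
\item[(A)] the origin is an isolated stratified critical point of $g$;
\item[(B)] the polar set, where $df$ and $dg$ are dependent on the strata of $X\setminus X^f$, is a curve or is empty.
\end{itemize}
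For $0<|\delta|\ll\epsilon\ll1$, put $M_f=f^{-1}(\delta)\cap B_\epsilon$ and $\partial M_f=f^{-1}(\delta)\cap S_\epsilon$, where $B_\epsilon$ is the closed ball and $S_\epsilon$ its boundary. The index of $g$ at a point $p$ of a set $Z$ is
$$\ind(g,Z,p)=1-\chi\big(Z\cap\{g=g(p)-\eta\}\cap B_s(p)\big),\qquad 0<\eta\ll s\ll1 .$$
Let $I(g)$ be the sum of the indices of $g_{|f^{-1}(\delta)}$ at its critical points in the open ball $\oB_\epsilon$. The main theorem of \cite{D2} is the equality
\begin{equation}\label{old}
I(g)+I(-g)=2\chi(M_f)-\chi(\partial M_f)-\chi(\partial M_f\cap\{g=0\}).
\end{equation}

The other real versions known to us also restrict the singularities. The degree formulas of Aoki et al., Szafraniec and Fukui are reviewed in \cite{D2}. Cisneros-Molina, Grulha and Seade \cite{CGS} treat analytic maps $f$ on $\R^n$ with the Thom property, when $g$ has an isolated critical point. In \cite{D3}, Dutertre allows any $C^2$ definable function $f$ on $\R^n$, the second function being a generic linear form. Dutertre and Moya P\'erez \cite{DM} study certain one-parameter deformations of non-isolated singularities.

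In this paper we remove (A) and (B), the differentiability assumptions, and the restriction to a single function $f$. We let $X$ be closed and definable in any o-minimal structure, and $f:(X,0)\to(\R^k,0)$ and $g:(X,0)\to(\R,0)$ be continuous and definable. The Milnor fibre is $M_f=f^{-1}(\sigma(\delta))\cap B_\epsilon$, where $\sigma$ is any definable arc issuing from $0\in\R^k$. The total index $I(g)$ becomes the Euler integral of the index over $M_f$.

Replacing $g$ by $g-\gamma(\delta)$ does not affect the left-hand side of \eqref{old}, but it can change the last term. We therefore average over the space $\m$ of all definable germs $\gamma(\delta)$ tending to $0$. This space carries a translation invariant, finitely additive, integer-valued measure $\mu$ of total mass $1$. Our main result (Theorem \ref{main} and Corollary \ref{maincor}) gives, with no further hypothesis,
\begin{align*}
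I(g)+I(-g)&=2\chi(M_f)-\chi(\partial M_f)-\int_\m\chi(\partial M_f\cap\{g=\gamma\})\,d\mu(\gamma)\\
&=\chi(M_f)-\int_\m\chi(M_f\cap\{g=\gamma\})\,d\mu(\gamma).
\end{align*}
Here $M_f\cap\{g=\gamma\}$ is the Milnor fibre of $(f,g)$ along the arc $(\sigma,\gamma)$, so the second line has the shape of the complex formula. Each integral is a finite alternating sum. We also compute $I(g)$ and $I(-g)$ separately. In fact, if $N(g)$ is the Morse polynomial of $g$ on the Milnor fibre and $P$ denotes the Poincar\'e polynomial, then
$$N(g)=\int_\m P(M_f,\partial M_f\cap\{g\le\gamma\})\,d\mu(\gamma)+(1+t)Q(t),$$
where $Q$ has non-negative coefficients, although $\mu$ takes both signs.

Under (A) no averaging is needed: \eqref{old} holds without (B), and for all nearby fibres of a Thom map to $\R^k$ (Theorem \ref{thom}). Without (A), formula \eqref{old} fails for polynomials on $\R^3$, whatever level of $g$ is used. No bounded number of levels suffices in general, and $\mu$ is the only measure that works. For $k\ge2$, the arc $\sigma$ cannot be dispensed with either.

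Three earlier ideas enter the proofs. The distinction between inwards and outwards-pointing boundary critical points is classical (see \cite{Lau}) and is the basis of \cite{D2}; we replace it by the monotonicity of critical values with respect to the radius. Alternating sums over levels appear in Dutertre's global formulas \cite{D1}, which involve links at infinity; Proposition \ref{ball} at $t=-1$ is their counterpart for a ball. Finally, for polynomially bounded structures, $-\mu$ agrees on intervals and valuative discs with one of Yin's two Euler characteristics \cite{Yin}, which Fichou and Yin \cite{FY} related to real Milnor fibres. Our proofs do not rely on these results.

Section 2 counts the critical points of a function in a fixed ball. The measure $\mu$ is constructed in Section 3. The L\^e-Greuel formulas are proved in Section 4 and their optimality in Section 5. Section 6 gives the application to curvature.

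\section{Lemmas on critical points in a ball}
In this section, we compare the critical points of a function in a ball with its sublevel sets on the boundary sphere.

We fix an o-minimal structure on the real field and a coefficient field $\Bbbk$. We write $P(A,B)=\sum_q\dim H^q(A,B;\Bbbk)\,t^q$. The notation $P\succeq P'$ means that $P-P'=(1+t)Q$ for a polynomial $Q$ with non-negative coefficients. It implies $P(-1)=P'(-1)$.

We use the basic results of \cite{vdD}, in particular Hardt's theorem: a continuous definable map is trivial over each piece of a finite definable partition of its target, compatibly with finitely many given definable subsets of its source. Consequently, the Betti numbers of a definable family of pairs are definable functions of the parameters, with finitely many values.

Let $Z\subset\R^n$ be compact and definable and let $g:Z\to\R$ be continuous and definable. Put $Z_{\le u}=Z\cap\{g\le u\}$, and define $Z_{<u}$ and $Z_{=u}$ likewise.

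\begin{definition}
For $p\in Z_{=u}$ and $0<s\ll1$, let
$$P(g,Z,p)=P\big(Z_{\le u}\cap\oB_s(p),\,Z_{<u}\cap\oB_s(p)\big).$$
The \emph{Morse polynomial} of $g$ on $Z\cap\oB_r$ is
\begin{equation}\label{defN}
N(Z,r,g)=\sum_{u\in\R}P\big(Z_{\le u}\cap\oB_r,\,Z_{<u}\cap\oB_r\big).
\end{equation}
The \emph{total index} $I(Z,r,g)$ is its value at $t=-1$.
\end{definition}

The following standard facts show that $I$ extends the sum of indices of \cite{D2}.

\begin{lemma}\label{local}
The sum \eqref{defN} is finite. Moreover:
\begin{enumerate}
\item[(i)] The value of $P(g,Z,p)$ at $t=-1$ is $\ind(g,Z,p)$.
\item[(ii)] Let $Z$ be Whitney stratified and $g$ be the restriction of a $C^2$ function. Then $P(g,Z,p)=0$ at stratified regular points. If $g$ has finitely many stratified critical points $p_i$ in $\oB_r$, then $N(Z,r,g)=\sum_iP(g,Z,p_i)$.
\item[(iii)] In general, $I(Z,r,g)=\int_{Z\cap B_r}\ind(g,Z,p)\,d\chi(p)$ for all but finitely many $r$.
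\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H_u=R\Gamma_{Z_{=u}}(\Bbbk_{Z_{\le u}})$. This complex is supported on $Z_{=u}$ and is constructible for a triangulation of $(Z_{\le u},Z_{=u})$. Its stalk at $p\in Z_{=u}$ has Poincar\'e polynomial $P(g,Z,p)$, and the term of index $u$ in \eqref{defN} is the Poincar\'e polynomial of $H^*(Z_{=u}\cap\oB_r;\mathcal H_u)$. The stalk vanishes if, near $p$, $g$ is topologically the projection of a product onto an open interval. By Hardt's theorem this happens outside finitely many levels, so the sum is finite. By the Thom-Mather isotopy lemma it happens at stratified regular points, which gives (ii).

For (i), Hardt's theorem provides a continuous, strictly increasing, definable function $\eta(s)$, with $\eta(0)=0$, such that $g_{|Z\cap B_s(p)}$ is trivial over $[u-\eta(s),u)$ for small $s>0$. Then
$$A_s=Z_{<u}\cap B_s(p)\cap\{g\ge u-\eta(s)\}$$
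has Euler characteristic $1-\ind(g,Z,p)$. Let $A'_s=Z_{<u}\cap\oB_s(p)$. Each of the systems $(A_s)$ and $(A'_s)$ consists of sublevel sets of a positive continuous definable function, so its inclusions are homotopy equivalences for small $s$. The two systems are mutually cofinal, hence have the same cohomology. Since $Z_{\le u}\cap\oB_s(p)$ is contractible, (i) follows.

For all but finitely many $r$, the groups $H^*(Z_{=u}\cap\oB_{r'};\mathcal H_u)$ are stable under restriction for $r'$ near $r$. They are then equal to $H^*(Z_{=u}\cap B_r;\mathcal H_u)$. On a compact set, the Euler characteristic of a constructible complex is the Euler integral of the Euler characteristic of its stalks \cite[\S9.7]{KS}. This gives (iii).
\end{proof}

Let $J\subset(0,\infty)$ be an open interval. Let $c_1<\dots<c_m$ be continuous definable functions on $J$, each of them constant or strictly monotone, and put $c_0=-\infty$, $c_{m+1}=+\infty$. They divide $J\times\R$ into graphs and open bands, which we call cells.

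\begin{definition}
The system $(c_j)$ is \emph{adapted} to $(Z,g)$ if the map
$$J\times Z\to J\times\R,\qquad (r,x)\mapsto(r,g(x)),$$
is trivial over each cell, compatibly with the subsets $\{|x|<r\}$ and $\{|x|=r\}$.
\end{definition}

Fix an adapted system. Restricting to $\{|x|=r\}$, we see that the map $\Phi(x)=(|x|,g(x))$ on $Z$ is trivial over each cell. Let $D$ be the set of indices $j$ such that $c_j$ is strictly decreasing. For $r\in J$ and $0\le j\le m$, put
$$V=Z\cap B_r,\quad W=Z\cap S_r,\quad V_j=V_{\le c_j(r)},\quad W_j=W_{\le c_j(r)} .$$
Then $V_0=W_0=\emptyset$ and $V_m=V$. For $c_j(r)\le u<c_{j+1}(r)$, the inclusions
\begin{equation}\label{incl}
V_j\subset V_{\le u}\subset V_{<c_{j+1}(r)},\qquad W_j\subset W_{\le u}\subset W_{<c_{j+1}(r)}
\end{equation}
induce isomorphisms in cohomology. This follows from triviality over the band and from the continuity of cohomology for decreasing intersections of compact sets.

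\begin{lemma}\label{cross}
If $c_j$ is strictly increasing, then $H^*(V_j,V_{j-1})=0$. If $c_j$ is strictly decreasing, then the restriction $H^*(V_j,V_{j-1})\to H^*(W_j,W_{j-1})$ is an isomorphism.
\end{lemma}

\begin{proof}
Call a locally compact space negligible if its cohomology with compact supports vanishes. A product with a half-open interval is negligible. So is a space with a negligible closed subset whose complement is negligible.

Let $u=c_j(r)$. Choose $r'<r$ in $J$, and then $\eta>0$, such that $c_{j-1}<u-\eta$ and $u<c_{j+1}$ on $[r',r]$, and $|c_j(r')-u|>\eta$. Put $E=(u-\eta,u]$. By \eqref{incl},
$$H^*(V_j,V_{j-1})=H_c^*(V\cap g^{-1}(E)),\quad H^*(W_j,W_{j-1})=H_c^*(W\cap g^{-1}(E)).$$
The segment $\{r'\}\times E$ lies in a band, so $\oB_{r'}\cap g^{-1}(E)$ is negligible.

Suppose that $c_j$ is increasing, with inverse $h$. The rectangle $[r',r]\times E$, with coordinates $(s,w)$, is the union of the three sets
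$$\{r'\le s<h(w)\},\qquad\{s=h(w)\},\qquad\{h(w)<s\le r\}.$$
They are homeomorphic to $[0,1)\times E$, to $E$ and to $(0,1]\times(u-\eta,u)$, and each lies in one cell. Their preimages under $\Phi$ are therefore negligible. Hence $V\cap g^{-1}(E)$ is negligible.

Suppose that $c_j$ is decreasing. Then $[r',r)\times E$ lies in the band just below the graph of $c_j$, so its preimage under $\Phi$ is negligible. Hence $(V\setminus W)\cap g^{-1}(E)$ is negligible, which gives the isomorphism.
\end{proof}

\begin{proposition}\label{ball}
For all but finitely many $r\in J$,
$$N(Z,r,g)\succeq P(V)+\sum_{j\in D}\big(P(V,W_j)-P(V,W_{j-1})\big)$$
and
$$I(Z,r,g)=\chi(V)-\sum_{j\in D}\big(\chi(V_j)-\chi(V_{j-1})\big).$$
\end{proposition}

\begin{proof}
If $u$ is not the value of a constant $c_j$, then $(r',u)$ lies in a band for some $r'\in J$. So $g:Z\to\R$ is trivial near $u$, and $u$ does not contribute to \eqref{defN}. For the finitely many other values of $u$, Hardt's theorem applied to $|x|$ allows us to replace $\oB_r$ by $B_r$ in \eqref{defN}, except for finitely many $r$. By \eqref{incl} and the first part of Lemma \ref{cross}, we get
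\begin{equation}\label{sumN}
N(Z,r,g)=\sum_{j\notin D}P(V_j,V_{j-1}).
\end{equation}
Setting $t=-1$ gives the second assertion.

Let $R_j$ and $R'_j$ be the Poincar\'e polynomials of the kernels of
$$H_*(V_j,V_{j-1})\to H_*(V,V_{j-1})\quad\text{and}\quad H_*(W_j,W_{j-1})\to H_*(V,W_{j-1}).$$
The exact sequences of the triples $(V,V_j,V_{j-1})$ and $(V,W_j,W_{j-1})$ give
\begin{align*}
P(V_j,V_{j-1})&=P(V,V_{j-1})-P(V,V_j)+(1+t)R_j,\\
P(W_j,W_{j-1})&=P(V,W_{j-1})-P(V,W_j)+(1+t)R'_j .
\end{align*}
For $j\in D$ the left-hand sides are equal, by Lemma \ref{cross}. We sum the first equality over all $j$ and subtract the sum of the second over $j\in D$. By \eqref{sumN},
$$N(Z,r,g)=P(V)+\sum_{j\in D}\big(P(V,W_j)-P(V,W_{j-1})\big)+(1+t)Q,$$
where $Q=\sum_{j\notin D}R_j+\sum_{j\in D}(R_j-R'_j)$. Now the map $H_*(W_j,W_{j-1})\to H_*(V,V_{j-1})$ factors through $H_*(V,W_{j-1})$. So for $j\in D$, the isomorphism $H_*(W_j,W_{j-1})\to H_*(V_j,V_{j-1})$ embeds the second kernel in the first. Thus $Q$ has non-negative coefficients.
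\end{proof}

In the stratified setting, a sign condition makes this sum telescope. Put $\rho(x)=|x|$ and let $T_x$ be the tangent space at $x$ to the stratum of $x$. Call $x\neq0$ a \emph{good point} if there is no $(a,b)\in S^1$ such that
\begin{equation}\label{bad}
a\,dg=b\,d\rho\ \text{ on }T_x\qquad\text{and}\qquad ab\,g(x)\le0 .
\end{equation}
Equivalently, $d\rho\ne0$ on $T_x$, and $dg=\lambda\,d\rho$ on $T_x$ implies $\lambda g(x)>0$.

\begin{lemma}\label{good}
Let $g$ be the restriction of a $C^2$ definable function and let $J\subset(0,\infty)$ be an open interval. Suppose that $Z\cap\rho^{-1}(J)$ has a finite definable $C^2$ Whitney stratification for which all points are good. Then for every $r\in J$,
$$N(Z,r,g)\succeq P\big(Z\cap B_r,\,Z\cap S_r\cap\{g\le0\}\big).$$
\end{lemma}

\begin{proof}
Since $g$ has no critical point on $Z\cap\rho^{-1}(J)$, the complexes $\mathcal H_u$ vanish there, and the left-hand side is independent of $r$. The level $\{g=0\}$ is transverse to the strata, and $\rho$ is a submersion on the strata and on their intersections with this level. By the isotopy lemma, the right-hand side is also independent of $r$.

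We may thus shrink $J$ so that it carries an adapted system and the polynomials $P(W_j,W_{j-1})$ do not depend on $r$. If $P(W_j,W_{j-1})=0$, then $P(V,W_j)=P(V,W_{j-1})$. Otherwise $c_j(r)$ is a stratified critical value of $g$ on $Z\cap S_r$. By definable choice, after shrinking $J$ again, there is a $C^1$ curve $x(r)$ in one stratum with $|x(r)|=r$, $g(x(r))=c_j(r)$ and $dg=\lambda(r)\,d\rho$ on $T_{x(r)}$. Differentiating gives $c'_j=\lambda$, so $c_jc'_j>0$. For such an index, $j\in D$ if and only if $c_j(r)\le0$.

The first sum in Proposition \ref{ball} can therefore be taken over the $j$ with $c_j(r)\le0$. It telescopes, and \eqref{incl} gives the result.
\end{proof}

\section{Integration on the space of arcs}
In this section, we construct the measure $\mu$. The key point is that the direction in which a critical value moves with the radius is determined by the set of arcs lying above it.

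A \emph{horn} is a set
$$\Omega=\{(\epsilon,\delta)\mid 0<\delta<\delta_0,\ e(\delta)\le\epsilon\le\epsilon_0\},$$
where $e$ is continuous and definable, $0<e<\epsilon_0$, and $e(\delta)\to0$ as $\delta\to0$. The intersection of two horns contains a horn. A definable subset of $\R^2$ or its complement contains a horn. Indeed, by cell decomposition one of them contains a set $\{0<\epsilon\le\epsilon_0,\ 0<\delta\le d(\epsilon)\}$, with $d$ continuous, definable, strictly increasing and $d(0)=0$, and we take $e=d^{-1}$. Thus a definable property holds for $0<\delta\ll\epsilon\ll1$ if and only if it holds on a horn. A definable function of $(\epsilon,\delta)$ with finitely many values is constant on a horn, and we call this constant its \emph{eventual value}.

A \emph{threshold} is a definable function $c(\epsilon,\delta)$ on a horn, two such functions being identified if they agree on a horn. Thresholds are totally ordered. Those that do not depend on $\epsilon$ form the field $K$ of definable germs $\gamma(\delta)$ at $0^+$. Every threshold is $C^1$ on some horn, with $\partial c/\partial\epsilon$ of constant sign. So a threshold outside $K$ is strictly monotone in $\epsilon$, and we call it \emph{increasing} or \emph{decreasing} accordingly.

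\begin{lemma}\label{sep}
Every threshold lies strictly between two elements of $K$. If $c<c'$ are thresholds that are neither both increasing nor both decreasing, then $c<\gamma<c'$ for some $\gamma\in K$.
\end{lemma}

\begin{proof}
We work on a horn where the functions are monotone or constant in $\epsilon$, and where $c<c'$. The value $c(\epsilon,\delta)$ lies between $c(e(\delta),\delta)$ and $c(\epsilon_0,\delta)$, which gives the first assertion. If $c$ is non-decreasing and $c'$ is non-increasing, take $\gamma(\delta)=\frac12(c+c')(\epsilon_0,\delta)$. Otherwise $c$ is non-increasing and $c'$ is non-decreasing, and we take $\gamma(\delta)=\frac12(c+c')(e(\delta),\delta)$.
\end{proof}

A subset of $K$ is \emph{constructible} if it is a finite Boolean combination of sets $\{\gamma\ge c\}$ and $\{\gamma\le c\}$, with $c$ a threshold. A constructible function is a finite linear combination of characteristic functions of such sets.

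\begin{proposition}\label{measure}
There is a unique finitely additive function $\mu$ on the constructible subsets of $K$ such that $\mu(K)=1$ and
$$\mu\{\gamma\ge c\}=\begin{cases}1&\text{if $c$ is decreasing,}\\0&\text{otherwise,}\end{cases}\qquad
\mu\{\gamma\le c\}=\begin{cases}1&\text{if $c$ is increasing,}\\0&\text{otherwise.}\end{cases}$$
It is integer-valued, and invariant under translations and under $\gamma\mapsto-\gamma$.
\end{proposition}

\begin{proof}
The sets $K$, $\{\gamma\ge c\}$ and $\{\gamma>c\}$ form a chain $\mathcal U$ under inclusion. By Lemma \ref{sep}, those defined by a threshold are neither empty nor equal to $K$. The characteristic functions of the distinct members of $\mathcal U$ form a basis of the constructible functions. So we need only check that the prescribed value, with $\mu\{\gamma>c\}=1-\mu\{\gamma\le c\}$, depends on the set and not on its presentation.

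An increasing threshold gives the value $0$ to both of its sets, and a decreasing one gives the value $1$ to both. If two thresholds $c<c'$ define the same member of $\mathcal U$, then no element of $K$ lies strictly between them. By Lemma \ref{sep} they are both increasing or both decreasing, and the values agree. If $\{\gamma\ge c\}=\{\gamma>c\}$, then $c\notin K$ and the values agree again. The invariance follows from uniqueness.
\end{proof}

Let $\m=\{\gamma\in K\mid-\epsilon<\gamma<\epsilon\}$. This is the set of germs tending to $0$; in the subanalytic case it consists of the convergent Puiseux series of positive order. We have
\begin{equation}\label{mass}
\mu\{\gamma\le-\epsilon\}=\mu\{\gamma\ge\epsilon\}=0,\qquad\mu(\m)=1 .
\end{equation}
Similarly, a point has measure $-1$ and a non-empty open interval has measure $1$. For $\gamma_0>0$, the set $o(\gamma_0)=\{|\gamma|<\epsilon\gamma_0\}$ has measure $1$, and the set $O(\gamma_0)=\{|\gamma|<\gamma_0/\epsilon\}$ has measure $-1$.

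\begin{lemma}\label{alt}
Given finitely many constructible functions, there are $\gamma_0<\dots<\gamma_{2l}$ in $\m$ such that $\int_\m\phi\,d\mu=\sum_{i=0}^{2l}(-1)^i\phi(\gamma_i)$ for each of these functions $\phi$.
\end{lemma}

\begin{proof}
There are sets $\m=U_0\supsetneq\dots\supsetneq U_q=\emptyset$, traces on $\m$ of members of $\mathcal U$, such that the functions are constant on each $U_i\setminus U_{i+1}$. By \eqref{mass}, each $\mu(U_i)$ is $0$ or $1$. So the non-zero numbers $\mu(U_i\setminus U_{i+1})$ are, in order, $1,-1,\dots,-1,1$. We pick one element in each of the corresponding sets.
\end{proof}

\section{L\^e-Greuel type formulas}
In this section, we prove the general formula, and then we show that it simplifies under Condition (A).

Let $X\subset\R^n$ be a compact representative of a closed definable germ at $0$. Let $f:(X,0)\to(\R^k,0)$ and $g:(X,0)\to(\R,0)$ be continuous and definable. Let $\sigma:[0,\delta_0]\to\R^k$ be a continuous injective definable arc with $\sigma(0)=0$. For $k=1$, the arcs $\sigma(\delta)=\pm\delta$ give the two usual Milnor fibres. We set
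$$Z_\delta=f^{-1}(\sigma(\delta)),\qquad M_f=Z_\delta\cap B_\epsilon,\qquad\partial M_f=Z_\delta\cap S_\epsilon .$$

By Hardt's theorem and uniform finiteness, $N(Z_\delta,\epsilon,g)$ is a definable function of $(\epsilon,\delta)$ with finitely many values. We denote its eventual value by $N(g)$, and the value of $N(g)$ at $t=-1$ by $I(g)$. By Lemma \ref{local},
$$I(g)=\int_{M_f}\ind(g,Z_\delta,p)\,d\chi(p),\qquad0<\delta\ll\epsilon\ll1,$$
and $I(g)$ is the sum of indices of \cite{D2} in the situation considered there.

For $\gamma\in K$, we abbreviate $\{g\le\gamma(\delta)\}$ to $\{g\le\gamma\}$. Expressions such as $\chi(M_f)$ or $\chi(\partial M_f\cap\{g\le\gamma\})$ stand for eventual values. Thus $\gamma$ is chosen first, then $\epsilon$, then $\delta$.

\begin{theorem}\label{main}
For all $X$, $f$, $g$ and $\sigma$ as above, the following integrands are constructible, and we have
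$$N(g)\succeq\int_\m P(M_f,\partial M_f\cap\{g\le\gamma\})\,d\mu(\gamma)$$
and
\begin{align*}
I(g)&=\chi(M_f)-\int_\m\chi(\partial M_f\cap\{g\le\gamma\})\,d\mu(\gamma)\\
&=\chi(M_f)-\int_\m\chi(M_f\cap\{g\le\gamma\})\,d\mu(\gamma).
\end{align*}
\end{theorem}

\begin{proof}
Apply Hardt's theorem to the map $(\epsilon,\delta,x)\mapsto(\epsilon,\delta,g(x))$, defined for $x\in Z_\delta$, and to the subsets $\{|x|<\epsilon\}$ and $\{|x|=\epsilon\}$. Take a cell decomposition of $\R^3$ refining the resulting partition. Over some horn $\Omega$, it is given by continuous functions $c_1<\dots<c_m$, each of them constant or strictly monotone in $\epsilon$. For each small $\delta$, the functions $c_j(\cdot,\delta)$ form a system adapted to $(Z_\delta,g)$ on $J=(e(\delta),\epsilon_0)$, and the set $D$ does not depend on $\delta$.

We use the notation of Section 2 with $Z=Z_\delta$ and $r=\epsilon$. After shrinking $\Omega$, the polynomials $N(Z_\delta,\epsilon,g)$ and $P_j=P(V,W_j)$ and the integers $\chi_j=\chi(V_j)$ are constant on $\Omega$. Proposition \ref{ball}, applied to one $\delta$ and one non-exceptional $\epsilon\in J$, gives
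\begin{equation}\label{fin}
N(g)\succeq P_0+\sum_{j\in D}(P_j-P_{j-1}),\qquad I(g)=\chi(M_f)-\sum_{j\in D}(\chi_j-\chi_{j-1}).
\end{equation}

Let $\gamma\in K$. There is a unique $j$ such that $c_j\le\gamma<c_{j+1}$ on a horn. By \eqref{incl}, the eventual value $\phi(\gamma)$ of $P(M_f,\partial M_f\cap\{g\le\gamma\})$ is $P_j$. Hence
$$\phi=P_0+\sum_{j=1}^m(P_j-P_{j-1})\,\mathbf 1_{\{\gamma\ge c_j\}} .$$
So $\phi$ is constructible and, by Proposition \ref{measure},
$$\int_K\phi\,d\mu=P_0+\sum_{j\in D}(P_j-P_{j-1}).$$
Since $g$ is continuous and $g(0)=0$, the set $M_f\cap\{g\le\gamma\}$ is eventually empty if $\lim\gamma<0$, and eventually equal to $M_f$ if $\lim\gamma>0$. Thus $\phi$ is constant on each of the two halves of $K\setminus\m$. By \eqref{mass}, its integrals over $K$ and over $\m$ coincide.

Together with \eqref{fin}, this proves the first assertion, and $t=-1$ gives the first formula for $I(g)$. The same argument applies to the function $\gamma\mapsto\chi(M_f\cap\{g\le\gamma\})$, which equals $\sum_j(\chi_j-\chi_{j-1})\mathbf 1_{\{\gamma\ge c_j\}}$, and gives the second formula.
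\end{proof}

\begin{corollary}\label{maincor}
For all $X$, $f$, $g$ and $\sigma$, we have
\begin{align}
I(g)+I(-g)&=2\chi(M_f)-\chi(\partial M_f)-\int_\m\chi(\partial M_f\cap\{g=\gamma\})\,d\mu(\gamma)\label{new}\\
&=\chi(M_f)-\int_\m\chi(M_f\cap\{g=\gamma\})\,d\mu(\gamma).\notag
\end{align}
\end{corollary}

\begin{proof}
Since $\mu$ is invariant under $\gamma\mapsto-\gamma$, Theorem \ref{main} applied to $-g$ expresses $I(-g)$ in terms of the sets $\{g\ge\gamma\}$. We add the formulas for $g$ and $-g$, and use $\mu(\m)=1$ together with
$$\chi(A\cap\{g\le\gamma\})+\chi(A\cap\{g\ge\gamma\})=\chi(A)+\chi(A\cap\{g=\gamma\})$$
for $A=\partial M_f$ and $A=M_f$.
\end{proof}

By Lemma \ref{alt}, all these integrals are alternating sums over the same arcs $\gamma_0<\dots<\gamma_{2l}$, which do not depend on $\epsilon$. So the formulas can be read on a single Milnor fibre. Formula \eqref{old} holds exactly when the integrand of \eqref{new} takes its mean value at $\gamma=0$.

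We now turn to Condition (A), and we let the value of $f$ range over a set $\Delta\subset\R^k\setminus\{0\}$ which need not be an arc. Put $X^f=f^{-1}(0)$. We say that $f$ satisfies the \emph{Thom condition over $\Delta$} if, near the origin, there are an open definable neighborhood $O$ of $X^f\setminus\{0\}$ and finite definable $C^2$ Whitney stratifications of $X^f$ and of the sets $f^{-1}(y)\cap O$, $y\in\Delta$, with the following property: if points $x_i\in f^{-1}(y_i)$, $y_i\in\Delta$, tend to $x\in X^f\setminus\{0\}$ and $T_{x_i}$ tends to $T$, then $T_x\subset T$.

This holds over a punctured neighborhood of $0$ in the setting of \cite{D2}. It also does when $X=\R^n$ and $f$ is $C^2$ and submersive along $X^f\setminus\{0\}$. It holds for every $f$ over $\Delta=\sigma((0,\delta_1))$, with $\delta_1$ small. Indeed, by \cite{Loi1,Loi2}, the compact definable set $\{(x,\delta)\mid f(x)=\sigma(\delta)\}$ has a Whitney stratification, compatible with $\{\delta=0\}$, that satisfies Thom's condition for the function $\delta$, and small positive values of this function are regular.

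\begin{theorem}\label{thom}
Suppose that $f$ satisfies the Thom condition over $\Delta$. Let $g$ be the restriction of a $C^2$ definable function, with no stratified critical point on $X^f\setminus\{0\}$ near $0$. For $y\in\Delta$ and $|y|\ll\epsilon\ll1$, put $Z=f^{-1}(y)$, $M=Z\cap B_\epsilon$ and $\partial M=Z\cap S_\epsilon$. Then
$$N(Z,\epsilon,g)\succeq P(M,\partial M\cap\{g\le0\}).$$
In particular $I(Z,\epsilon,g)=\chi(M)-\chi(\partial M\cap\{g\le0\})$, and
$$I(Z,\epsilon,g)+I(Z,\epsilon,-g)=2\chi(M)-\chi(\partial M)-\chi(\partial M\cap\{g=0\}).$$
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{good} by the curve selection and limit arguments of \cite{D2}. First, the points of $X^f\setminus\{0\}$ near $0$ are good. Otherwise some stratum contains a definable $C^1$ curve $x(r)$ of points that are not good, defined for small $r>0$, with $|x(r)|=r$. Since $d\rho(x'(r))=1$, we must have $dg=\lambda(r)\,d\rho$ on $T_{x(r)}$ and $\lambda(r)g(x(r))\le0$. By hypothesis $\lambda=(g\circ x)'$ does not vanish. As $g(x(r))\to0$ when $r\to0$, the function $g\circ x$ has the sign of $\lambda$, a contradiction.

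Fix a small $\epsilon$. If $y\in\Delta$ is small enough, then the points of $f^{-1}(y)$ with $\epsilon/2\le|x|\le2\epsilon$ lie in $O$, and we claim that they are good. Otherwise we find solutions $(x_i,a_i,b_i)$ of \eqref{bad} in this shell with $f(x_i)\to0$. We may assume that they converge, and that the spaces $T_{x_i}$ converge. By the Thom condition, the limit is a solution of \eqref{bad} on $X^f$, which is impossible.

Lemma \ref{good} with $J=(\epsilon/2,2\epsilon)$ gives the first assertion. The others follow by setting $t=-1$ and adding the formulas for $g$ and $-g$.
\end{proof}

\section{Optimality of the formulas}
In this section, we show that the integral, the measure $\mu$ and the arc $\sigma$ are all needed.

\begin{example}
Let $X=\R^3$, $f=z^2$, $\sigma(\delta)=\delta^2$ and
$$g=z\big(1+\operatorname{Re}(x+iy)^d\big),\qquad d\ge1 .$$
Then $g$ is a submersion on $\R^3$ near $0$ and (B) holds, but (A) fails because $g$ vanishes on $X^f$. The Milnor fibre consists of two discs in the planes $z=\pm\delta$, and $N(g)=N(-g)=2(d-1)t$. The two sides of \eqref{old} are $4-4d$ and $4$. Each level of $g$ meets $\partial M_f$ in at most $2d$ points, so no other level repairs \eqref{old}.

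The sets $-\delta+o(\delta)$ and $\delta+o(\delta)$ divide $\m$ into five consecutive parts, of measures $0,1,-1,1,0$. On these parts the integrand of \eqref{new} equals $0,2d,0,2d,0$, and its integral is $4d$, as required. The Poincar\'e polynomials in Theorem \ref{main} are
$$2,\qquad1+(d-1)t,\qquad1+t^2,\qquad(d-1)t+t^2,\qquad2t^2 .$$
Their integral is $2(d-1)t$, so the Morse inequalities are equalities here.
\end{example}

\begin{example}
In $\R^4$, let $X=\bigcup_{j=1}^q\{w=jz\}$, $f=z$ and $g=w(1+x)$. The Milnor fibre consists of $q$ discs, on which $g$ has no critical point and has pairwise disjoint images. The integral in \eqref{new} equals $2q$, while each level of $g$ meets $\partial M_f$ in at most two points. Writing this integral as a sum of terms $\pm\chi(\partial M_f\cap\{g=\gamma_i\})$ requires at least $q$ terms.
\end{example}

\begin{proposition}
Let $\nu$ be a finitely additive real-valued function on the constructible subsets of $\m$. If \eqref{new} holds with $\nu$ in place of $\mu$ for all $X\subset\R^3$, $f$ and $g$, with $k=1$ and $\sigma(\delta)=\delta$, then $\nu=\mu$.
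\end{proposition}

\begin{proof}
By Corollary \ref{maincor}, $\mu$ and $\nu$ give the same integral to every function that occurs as the integrand of \eqref{new}. The constant $2$ occurs, for $X=\R^3$, $f=y$ and $g=z$. It remains to realize $\mathbf 1_{\{\gamma\ge c\}}$ and $\mathbf 1_{\{\gamma\le c\}}$ when $\gamma_1<c<\gamma_2$ for some $\gamma_1,\gamma_2\in\m$, since the other thresholds give constant functions on $\m$.

Choose a horn on which $c$ is continuous and $\gamma_1<c<\gamma_2$. Let $X=[0,\infty)^3$ and $f=y$. For $p=(x,y,z)\in X$ near $0$, put
$$g_\pm(p)=c\big(\max(|p|,e(y)),y\big)\pm z\ \text{ if }y>0,\qquad g_\pm(p)=\pm z\ \text{ if }y=0 .$$
These functions are definable, and they are continuous because $\gamma_1$ and $\gamma_2$ tend to $0$. The set $\partial M_f$ is a quarter of a circle, parametrized by $z\in[0,\sqrt{\epsilon^2-\delta^2}]$, and on it $g_\pm=c(\epsilon,\delta)\pm z$. Since $\gamma(\delta)-c(\epsilon,\delta)\to0$ as $\delta\to0$, the integrand is $\mathbf 1_{\{\gamma\ge c\}}$ for $g_+$ and $\mathbf 1_{\{\gamma\le c\}}$ for $g_-$.
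\end{proof}

\begin{example}
Let $X=\R^4$, $f=(w,wz)$ and $g=x+z$. Then $X^f$ is a hyperplane on which $g$ has no critical point. Fix any $\epsilon>0$. For small $\delta>0$, the fibre of $f$ over $(\delta,\frac9{10}\epsilon\delta)$ meets $B_\epsilon$ in a disc $M$, on which $g$ has no critical point and $g>\frac25\epsilon$. The total indices vanish, $2\chi(M)-\chi(\partial M)=2$, and all the levels of $g$ close to $0$ miss $M$. So Theorem \ref{thom} fails without the Thom condition, and no averaging over levels tending to $0$ restores it. For a general map, one has to choose the arc $\sigma$ before the radius, as in Theorem \ref{main}.
\end{example}

\section{Infinitesimal Gauss-Bonnet and Chern-Lashof formulas}
In this section, we average over linear forms, following the method of \cite{D2}.

For $v\in S^{n-1}$, let $v^*(x)=\langle v,x\rangle$, and let $s_{n-1}$ be the volume of $S^{n-1}$. Let $Z$ be a compact Whitney stratified definable set. The unit normal bundles of its strata are definable of dimension at most $n-1$. So for almost all $v$, the form $v^*$ has finitely many critical points on $Z$. As in Kuiper's work \cite{Kuiper}, we count them degree by degree:
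$$\Lambda^t(Z,U)=\frac1{s_{n-1}}\int_{S^{n-1}}\sum_{p\in Z\cap U}P(v^*,Z,p)\,dv .$$
By Lemma \ref{local}, the value at $t=-1$ is the Gauss-Bonnet measure $\Lambda_0(Z,U)$ of \cite{BK}.

\begin{theorem}
For every continuous definable map $f:(X,0)\to(\R^k,0)$ and every arc $\sigma$,
$$\lim_{\epsilon\to0}\lim_{\delta\to0}\Lambda^t(Z_\delta,\oB_\epsilon)\succeq\frac1{s_{n-1}}\int_{S^{n-1}}P(M_f,\partial M_f\cap\{v^*\le0\})\,dv .$$
In particular,
\begin{multline*}
\lim_{\epsilon\to0}\lim_{\delta\to0}\Lambda_0(Z_\delta,\oB_\epsilon)=\chi(M_f)-\frac12\chi(\partial M_f)\\
-\frac1{2s_{n-1}}\int_{S^{n-1}}\chi(\partial M_f\cap\{v^*=0\})\,dv .
\end{multline*}
\end{theorem}

\begin{proof}
By Lemma \ref{local}, $\Lambda^t(Z_\delta,\oB_\epsilon)$ is the mean of $N(Z_\delta,\epsilon,v^*)$ over $S^{n-1}$. This integrand is a definable function of $(\epsilon,\delta,v)$ with finitely many values. By dominated convergence, the double limit is the mean of $N(v^*)$. Now $f$ satisfies the Thom condition over the arc, and almost every $v^*$ has finitely many critical points on $X^f$. Theorem \ref{thom} therefore applies for almost all $v$, and integration gives the first assertion. For the second, we set $t=-1$ and group $v$ with $-v$.
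\end{proof}

The second formula was proved in \cite{D2} for one $C^2$ subanalytic function. For a description of such limits by characteristic cycles of real nearby cycles, see \cite{FKT}.

If $Z$ is a smooth hypersurface in $U$, with Gauss-Kronecker curvature $\kappa$, then $\Lambda^1(Z,U)=\frac2{s_{n-1}}\int_{Z\cap U}|\kappa|$. Taking $t=1$, we get a local form of the Chern-Lashof inequality \cite{CL}.

\begin{corollary}
For every $C^2$ definable function $f:(\R^n,0)\to(\R,0)$,
$$\lim_{\epsilon\to0}\lim_{\delta\to0}\int_{M_f}|\kappa|\ \ge\ \frac12\int_{S^{n-1}}\sum_q\dim H^q(M_f,\partial M_f\cap\{v^*\le0\};\Bbbk)\,dv .$$
\end{corollary}

\end{document}
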